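\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\exs}{\mathrm{ex}_{\Sigma}}
\newcommand{\expi}{\mathrm{ex}_{\Pi}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Quasirandomness in the extremal theory of locally sparse multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a multigraph an $(s,q)$-graph if no $s$ of its vertices carry more than $q$ edges. The Mubayi--Terry problem asks for $\expi(s,q)$, the largest geometric mean of the multiplicities in a large $(s,q)$-graph, and is equivalent to counting these multigraphs. Write $q=(a+\theta)\binom s2$ with $a$ an integer and $0\le\theta<1$. Earlier solutions concern special values of $q$, or $a\le2$, or $a$ large in terms of $s$. We solve the problem asymptotically in the whole range $1\ll a\ll s$, where
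\[
\expi(s,q)=a+\theta-\frac{\theta(1-\theta)+o(1)}{2a}.
\]
For a dense set of $\theta<1/2$ we also find the order of the remaining error for all $s\ge a$.

The extremal structure in this range is of a new kind. If $\theta$ is bounded away from $1/2$ from below, $a$ is large and $s\ge a^{1+\epsilon}$, then every nearly extremal multigraph is quasirandom, and so is almost every $(s,q)$-graph. The threshold $1/2$ is best possible.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom Xt$ for the family of $t$-element subsets of $X$. A \emph{multigraph} $G=(V,w)$ assigns a nonnegative integer $w(xy)$, its \emph{multiplicity}, to each pair $xy\in\binom V2$. Our notation follows Mubayi and Terry \cite{MT}.

\begin{definition}
Let $s\ge2$ and $q\ge0$ be integers. A multigraph is an \emph{$(s,q)$-graph} if the multiplicities inside each set of $s$ vertices add up to at most $q$. An \emph{$(n,s,q)$-graph} is one with $n$ vertices, and $F(n,s,q)$ consists of those on $[n]$.
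\end{definition}

This paper treats the extremal, structural and counting questions for these multigraphs when $s^2\ll q\ll s^3$.

\begin{definition}
Let $S(G)$ be the sum and $P(G)$ the product of all multiplicities of $G$. Let $\exs(n,s,q)$ and $\expi(n,s,q)$ be their maxima over $F(n,s,q)$, and put
\[
\exs(s,q)=\lim_{n\to\infty}\exs(n,s,q)\Big/\binom n2,\qquad
\expi(s,q)=\lim_{n\to\infty}\expi(n,s,q)^{1/\binom n2}.
\]
\end{definition}

The sum problem goes back to Bondy and Tuza \cite{BT}. F\"uredi and K\"undgen \cite{FK} found $\exs(s,q)$ for all $q>(s-1)\binom s2$. Mubayi and Terry introduced the product problem because of the following analogue of the Erd\H os--Kleitman--Rothschild theorem \cite{EKR}.

\begin{theorem}[Mubayi--Terry \cite{MT415}]\label{counting}
If $\expi(s,q+\binom s2)>1$, then $|F(n,s,q)|=\expi(s,q+\binom s2)^{\binom n2+o(n^2)}$.
\end{theorem}

In \cite{MT} they determined $\expi(s,q)$, with stability and typical structure, for about $3s/2$ of the $\binom s2$ residues of $q$ modulo $\binom s2$. In \cite{MT415} they solved the case $(4,15)$. Further families were settled by Day, Falgas-Ravry and Treglown \cite{DFT} and by Falgas-Ravry \cite{FR}. The most general results we know of are those of Falgas-Ravry, Mond, Sarkar and Souza \cite{FMSS}. They showed that blow-ups of \emph{generalised Tur\'an patterns} are optimal in many cases where the average multiplicity is large. In such a blow-up the vertices fall into ordered classes, and each class has one multiplicity inside it and one multiplicity towards all later classes. They also studied average multiplicities slightly above $2$. There they found an optimal pattern built on the Petersen graph, and gave evidence that the general problem is intractable.

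We show that a simple answer emerges when the average multiplicity is large but much smaller than $s$. Generalised Tur\'an patterns do not account for this answer, and our constructions come from Gauss sums.

\section{Main Results}

Throughout, $q\ge\binom s2$, and we write
\[
q=(a+\theta)\binom s2,\qquad a\in\mathbb Z,\quad 0\le\theta<1.
\]
Implied constants are absolute unless a dependence is indicated. By averaging, an $(s,q)$-graph on at least $s$ vertices has mean multiplicity at most $a+\theta$. The AM--GM inequality for integers then gives $\expi(s,q)\le a^{1-\theta}(a+1)^\theta$. The problem is to find how much this bound loses.

\begin{definition}
Set $\Delta(s,q)=a^{1-\theta}(a+1)^{\theta}-\expi(s,q)$ and $R=\min\{a,\sqrt{s/a}\}$.
\end{definition}

Thus $R\to\infty$ exactly when $q/s^2\to\infty$ and $q/s^3\to0$.

\subsection{The case $0\le\theta<1$}

Our first result covers every residue of $q$.

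\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that $0\le\Delta(s,q)=O(a^{-1}R^{-c})$ whenever $s\ge a$. Moreover,
\[
\expi(s,q)=a+\theta-\frac{\theta(1-\theta)+O(R^{-c})}{2a}
\qquad\text{and}\qquad
\exs(s,q)-\expi(s,q)=\frac{\theta(1-\theta)+O(R^{-c})}{2a}.
\]
\end{theorem}

So the sum and product problems differ at the scale $1/a$, and the theorem gives their difference asymptotically. Constructions of Tur\'an type typically lose a further amount at this same scale. For example, at $\theta=1/3$ the two-class construction of \cite{MT415,DFT} falls short of the AM--GM bound by $(1+o(1))/(9a)$.

\subsection{The case $\theta<1/2$}

Here we can say more about both the gap $\Delta(s,q)$ and the extremal multigraphs. For $U\subseteq V$, let $e_{>a}(U)$ count the pairs in $U$ of multiplicity greater than $a$.

\begin{definition}
A multigraph $([n],w)$ is \emph{$(a,\theta,\epsilon)$-quasirandom} if
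\begin{enumerate}[(i)]
\item $\sum_{xy}\dist(w(xy),\{a,a+1\})\le\epsilon n^2$, and
\item $\big|e_{>a}(U)-\theta\binom{|U|}2\big|\le\epsilon n^2$ for every $U\subseteq[n]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{half}
Let $\epsilon>0$ and $s\ge a$.
\begin{itemize}
\item (Extremal)
\begin{enumerate}[(a)]
\item If $\epsilon\le\theta\le\frac12-\epsilon$, then $\Delta(s,q)=\Omega_\epsilon(1/(aR))$.
\item If $\theta_0\in(0,1)$ is a fraction whose denominator is a power of $3$, and $|\theta-\theta_0|\le1/R$, then $\Delta(s,q)=O_{\theta_0}(1/(aR))$.
\end{enumerate}
\item (Stability) Suppose that $a\ge a_0(\epsilon)$, $s\ge a^{1+\epsilon}$ and $\theta\le\frac12-\epsilon$. Then there is $\eta>0$ such that, for large $n$, every $G\in F(n,s,q)$ with $P(G)\ge\expi(n,s,q)^{1-\eta}$ is $(a,\theta,\epsilon)$-quasirandom.
\end{itemize}
\end{theorem}

In particular, if $\theta_0<1/2$ is as in (b), $s$ is large and $q=\lfloor(a+\theta_0)\binom s2\rfloor$, then
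\[
\Delta(s,q)=\begin{cases}\Theta_{\theta_0}\big((as)^{-1/2}\big)&\text{if }a\le s\le a^3,\\[2pt] \Theta_{\theta_0}\big(a^{-2}\big)&\text{if }s\ge a^3.\end{cases}
\]
Part (a) also shows that Theorem \ref{main} has the right range, since an error $o(1/a)$ requires $s/a\to\infty$. The constant $1/2$ cannot be raised in (a) or in the stability statement. Indeed, for $q=a\binom s2+\lfloor s^2/4\rfloor$ the pairs of multiplicity $a+1$ in a large extremal multigraph form a complete bipartite graph \cite{DFT}, and $\Delta(s,q)=O(1/s)$.

A quasirandom graph of density in $(0,1)$ has an induced path on four vertices \cite{CGW}. In a blow-up of a generalised Tur\'an pattern, the pairs of multiplicity greater than $a$ contain no such path. So for fixed $\theta\in(0,1/2)$, large $a$ and $s\ge a^{1+\epsilon}$, none of these blow-ups is asymptotically optimal. Likewise, the number of classes in any optimal blow-up must tend to infinity with $a$.

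These results are asymptotic, and they do not give $\expi(s,q)$ exactly. Our value of $c$ is small. We do not know whether $c=1$ is admissible for every $\theta$, nor the order of $\Delta(s,q)$ for general $\theta>1/2$.

\subsection{Enumeration and typical structure of $(n,s,q)$-graphs}

\begin{theorem}\label{enum}
If $s>a$, then $|F(n,s,q)|=\Lambda^{\binom n2+o(n^2)}$, where
\[
\Lambda=(a+1)^{1-\theta}(a+2)^\theta-O(a^{-1}R^{-c}).
\]
\end{theorem}

A typical triangle-free graph is bipartite \cite{EKR}, and the typical structures found in \cite{MT} also come from partitions into a few classes. In our range the heavy pairs of a typical multigraph are spread evenly.

\begin{theorem}\label{typical}
Let $\epsilon>0$, and suppose that $a\ge a_1(\epsilon)$, $s\ge a^{1+\epsilon}$ and $\theta\le\frac12-\epsilon$. Then there is $\beta>0$ such that, for large $n$, all but at most $2^{-\beta n^2}|F(n,s,q)|$ members of $F(n,s,q)$ satisfy
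\begin{equation}\label{even}
\Big|e_{>a}(U)-\frac{\theta}{a+2}\binom{|U|}2\Big|\le\frac{\epsilon n^2}{a+2}\qquad\text{for every }U\subseteq[n].
\end{equation}
\end{theorem}

The proofs turn the problem into one about positive semidefinite (PSD) integer matrices that are nearly $0/1$-valued. Definiteness has been used in multigraph Tur\'an problems since Brown, Erd\H os and Simonovits \cite{BES}, and graphs with small second eigenvalue were used there by R\"odl and Sidorenko \cite{RS}. We credit the other ingredients where they appear.

\section{Proof of Theorems \ref{enum} and \ref{typical}}

Here we take Theorems \ref{main} and \ref{half} for granted. Let $G^+$ be the multigraph obtained from $G$ by raising every multiplicity by one. A \emph{submultigraph} of $G$ is obtained by lowering some multiplicities, so $G$ has exactly $P(G^+)$ of them. Put $q^+=q+\binom s2$. The parameters of $(s,q^+)$ are $a+1$ and $\theta$.

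\medskip\noindent{\bf Proof of Theorem \ref{enum}.}
Apply Theorem \ref{main} to $(s,q^+)$ and use Theorem \ref{counting}. Replacing $a$ by $a+1$ changes $R$ by at most a factor of $2$. \qed

\medskip
The next statement combines the container theorem and the removal lemma of \cite{MT415}; see also \cite[Section 4]{MT}.

\begin{lemma}[Mubayi--Terry]\label{containers}
Fix $s$, $q$ and $\nu>0$. For large $n$ there is a family $\mathcal G$ of at most $2^{\nu n^2}$ multigraphs on $[n]$, with multiplicities at most $q$, that has the following properties. Every member of $F(n,s,q)$ is a submultigraph of some $G\in\mathcal G$. Every $G\in\mathcal G$ differs in at most $\nu n^2$ pairs from some $G_0\in F(n,s,q)$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{typical}.}
Take $\eta$ from Theorem \ref{half} (Stability), applied to $(s,q^+)$ with $\epsilon/10$ in place of $\epsilon$. Let $X=\expi(n,s,q^+)\ge2^{\binom n2}$. A multigraph attaining $X$ has the form $H^+$ with $H\in F(n,s,q)$, so $|F(n,s,q)|\ge X$. Apply Lemma \ref{containers} with a small $\nu$. Each $G\in\mathcal G$ has at most $(q+1)^{\nu n^2}P(G_0^+)$ submultigraphs, and $P(G_0^+)\le X$.

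If $P(G_0^+)<X^{1-\eta}$, then $G$ has at most $(q+1)^{\nu n^2}2^{-\eta\binom n2}X$ submultigraphs. Otherwise $G_0$ is $(a,\theta,\epsilon/10)$-quasirandom, and we consider a uniformly random submultigraph of $G$. Its multiplicities are independent. A pair of multiplicity $w$ in $G$ receives a multiplicity above $a$ with probability $\max\{w-a,0\}/(w+1)$. This is within $\dist(w,\{a,a+1\})/(a+2)$ of $\one_{w>a}/(a+2)$. Hence, for every $U$,
\[
\Big|\E\, e_{>a}(U)-\frac\theta{a+2}\binom{|U|}2\Big|\le\frac{\epsilon n^2}{5(a+2)}+\nu n^2\le\frac{\epsilon n^2}{2(a+2)}.
\]
By Hoeffding's inequality, \eqref{even} fails with probability at most $2^{n+1}e^{-\epsilon^2n^2/(a+2)^2}$.

So the number of members of $F(n,s,q)$ violating \eqref{even} is at most
\[
(2q+2)^{\nu n^2}X\max\big\{2^{-\eta\binom n2},\ 2^{n+1}e^{-\epsilon^2n^2/(a+2)^2}\big\}.
\]
This is at most $2^{-\beta n^2}X$ if $\nu$ and $\beta$ are small enough. \qed

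\section{Extremal Results}

This section proves Theorem \ref{main}. We first rescale the logarithm. Put
\[
\lambda=\log\Big(1+\frac1a\Big)\in\Big[\frac1{a+1},\frac1a\Big],\qquad h(w)=\frac{\log(w/a)}\lambda,\qquad u(w)=w-a-h(w).
\]
The function $u$ is convex and vanishes at $a$ and $a+1$. Apply the remainder formula for linear interpolation to $h$ as a function of $w$, and to $w$ as a function of $h$. This gives
\[
u(w)=\frac{(w-a)(w-a-1)}{2\lambda\xi^2}=\frac{\lambda^2\xi'}2\,h(w)(h(w)-1),
\]
with $\xi$ and $\xi'$ in the smallest interval containing $a$, $a+1$ and $w$. So for integers $w\ge1$ we have $u(w)\ge0$, and
\begin{align}
u(w)&\le\tfrac4a(w-a)(w-a-1)&&\text{if }w\ge a/2,\label{u1}\\
u(w)&\ge\tfrac1{8a}k(k+1)&&\text{if }w=a-k\le a,\label{u2}\\
u(w)&\ge\tfrac1{8a}h(w)(h(w)-1)&&\text{if }w\ge a.\label{u3}
\end{align}
Also $u(a+2)\ge1/(9a)$. Together with convexity and \eqref{u2}, this gives
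\begin{equation}\label{u4}
\dist(w,\{a,a+1\})\le9a\,u(w).
\end{equation}

For a function $g$ on the positive integers, consider the largest average of $g(w(xy))$ in an $(n,s,q)$-graph with no zero multiplicity. This is nonincreasing for $n\ge s$, and we call its limit $\rho_g$. Then $\expi(s,q)=ae^{\lambda\rho_h}$ and $0\le\rho_h\le\exs(s,q)-a\le\theta$. Define
\[
D=\theta-\rho_h\in[0,1).
\]
On $[0,1]$ the derivative of $t\mapsto ae^{\lambda t}$ lies between $1/2$ and $2$. Therefore
\begin{equation}\label{DD}
D/2\le\Delta(s,q)\le2D\qquad\text{and}\qquad 0\le a+\theta-\exs(s,q)\le D.
\end{equation}

\subsection{From matrices to multigraphs}

We write $J$ for an all-ones matrix.

\begin{definition}
A \emph{$(p,d,\delta)$-matrix} is a real symmetric PSD matrix $B$ with integer entries in $[0,d]$, such that every row has average $p$ and the average of $B_{vv'}(B_{vv'}-1)$ over all entries is at most $\delta$.
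\end{definition}

For such a matrix, $B-pJ$ is PSD. The tensor product of a $(p,d,\delta)$-matrix and a $(p',d',\delta')$-matrix is a $(pp',dd',p\delta'+p'\delta+\delta\delta')$-matrix.

We adjust the mean of a matrix using the construction of F\"uredi and K\"undgen \cite{FK}. We include a proof, since we also need its variance.

\begin{lemma}\label{tuning}
Let $\eta=k/l$ with $k,l$ positive integers. There are a symmetric matrix $Z$ with integer entries in $[0,k]$, and a probability distribution $\mu$ on its indices, such that:
\begin{enumerate}[(i)]
\item for independent $i,i'\sim\mu$, the entry $Z_{ii'}$ has mean $\eta$ and variance at most $\eta$;
\item for every $s$ and all indices $i_1,\dots,i_s$, we have $\sum_{j<j'}Z_{i_ji_{j'}}\ge\sum_{j=0}^{s-1}\lfloor\eta j\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k+l$. If $\eta=1$, take $Z=(1)$. If $\eta>1$, add $J$ to the matrix for $(k-l)/l$.

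If $\eta<1$, let $Z'$ and $\mu'$ be given for $\eta'=k/(l-k)$. Note that $1/\eta=1+1/\eta'$ and $(1-\eta)\eta'=\eta$. Take the block diagonal matrix $Z=(1)\oplus Z'$, with $\mu=(\eta,(1-\eta)\mu')$. The mean is $\eta^2+(1-\eta)^2\eta'=\eta$. The second moment is at most $\eta^2+(1-\eta)^2(\eta'+\eta'^2)=\eta+\eta^2$.

If $y$ of the indices in (ii) lie in the first block, the sum is at least $\sum_{j<y}j+\sum_{j<s-y}\lfloor\eta'j\rfloor$. This is a sum of $s$ terms taken from the sequences $(j)_{j\ge0}$ and $(\lfloor\eta'j\rfloor)_{j\ge0}$. For each integer $t\ge1$, these sequences together have $t+\lceil t/\eta'\rceil=\lceil t/\eta\rceil$ terms below $t$. So merging them in increasing order gives $(\lfloor\eta j\rfloor)_{j\ge0}$, and (ii) follows.
\end{proof}

\begin{lemma}\label{transfer}
Let $a\ge16$, $1\le d\le a/4$ and $\delta\le1$. If there is a $(p,d,\delta)$-matrix with $1-\theta-\delta\le p\le1-\theta$, then $D=O(d/s+\delta/a)$.
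\end{lemma}

\begin{proof}
Call the matrix $B$. As $D<1$, we may assume $d+2\le s-1$. Set
\[
\eta_0=1-\theta-p+\frac{d+2}{s-1}\in(0,2],\qquad k=\lfloor a/4\rfloor,\qquad\eta=\frac k{\lfloor k/\eta_0\rfloor}.
\]
Then $\eta_0\le\eta\le\eta_0(1+4/k)\le4$ and $\eta=O(\delta+d/s)$. Take $Z$ and $\mu$ from Lemma \ref{tuning}.

Give each of $n$ vertices an independent label $(v,i)$, where $v$ is a uniform index of $B$ and, independently, $i\sim\mu$. Join vertices labelled $(v,i)$ and $(v',i')$ with multiplicity $a+1-Y$, where $Y=B_{vv'}+Z_{ii'}\le a/2$.

Consider any $s$ vertices. Since $B-pJ$ is PSD, the entries of $B$ on their pairs sum to at least $(ps^2-ds)/2$. The entries of $Z$ sum to at least $\eta\binom s2-s$. So the values of $Y$ sum to at least
\[
(p+\eta)\binom s2-\frac{(d+2)s}2\ge(1-\theta)\binom s2,
\]
and we always obtain an $(s,q)$-graph.

For a single pair, $\E Y=p+\eta$ and $\E Y(Y-1)\le\delta+2p\eta+\eta^2\le\delta+6\eta$. By \eqref{u1},
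\[
\rho_h\ge\E\,h(a+1-Y)\ge1-p-\eta-\frac{4(\delta+6\eta)}a.
\]
Hence $D\le\frac{d+2}{s-1}+(\eta-\eta_0)+4(\delta+6\eta)/a=O(d/s+\delta/a)$.
\end{proof}

\subsection{Matrices from Gauss sums}

It remains to find $(p,d,\delta)$-matrices with prescribed $p$ and small $\delta$. A random graph of density $1-p$ needs a diagonal of order $\sqrt n$ to become PSD, and then $\delta$ does not tend to zero. The strongly regular graphs that come from Denniston's arcs \cite{Denniston,DHJP} do much better, but only at special densities. We build on the quadratic phases that give mutually unbiased bases \cite{WF}. The idea is to make the signs of Gauss sums agree with the signs of the Fourier coefficients of a chosen $0/1$ function.

Let $M$ be a power of $3$, let $\F=\F_{M^2}$, let $\omega=e^{2\pi i/3}$, and let $\psi(x)=\omega^{\Tr x}$ for $x\in\F$. The evaluation of quadratic Gauss sums \cite[Chapter 5]{LN} gives
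\[
\sum_{x\in\F}\psi(\alpha x^2)=\kappa(\alpha)M\qquad(\alpha\ne0),
\]
where $\kappa$ is the quadratic character of $\F$ or its negative. We set $\kappa(0)=1$. Elements of $\F_M$ are squares in $\F$, so $\kappa(z\alpha)=\kappa(\alpha)$ for $z\in\F_M^*$.

Let $\Gamma$ be a finite vector space over $\F_3$ with a nondegenerate symmetric form $j\cdot y$. An even function $\varphi:\Gamma\to\{0,1\}$ can be written $\varphi(y)=\sum_j\hat\varphi(j)\omega^{j\cdot y}$ with $\hat\varphi$ real and even. Put $L=\sum_j|\hat\varphi(j)|$. By Parseval's identity, $L\le|\Gamma|^{1/2}$.

\begin{lemma}\label{gauss}
Let $t\in\{1,2\}$, and let $\alpha_1,\dots,\alpha_t:\Gamma\to\F$ be $\F_3$-linear maps with $\alpha_1$ injective. Put $\kappa_j=\prod_i\kappa(\alpha_i(j))$, and suppose $\kappa_j\hat\varphi(j)\ge0$ for all $j\neq0$. Then there is a $(p,\,LM^t+4,\,(L+4)^2/M)$-matrix with $0\le p-\hat\varphi(0)\le(L+4)/M$.
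\end{lemma}

\begin{proof}
Our matrices are indexed by the additive group $\F_M\times\F^t$. Each entry depends only on the difference $(z,x_1,\dots,x_t)$ of its two indices. For $j\in\Gamma$, let $I(j)=\{i:\alpha_i(j)\ne0\}$, and define
\[
G_j(z,x)=\prod_{i\in I(j)}\frac1M\sum_{y\in\F}\psi\Big(-\frac{zy^2}{\alpha_i(j)}+2x_iy\Big).
\]
In particular $G_0=J$. Each $G_j$ is a nonnegative combination of characters of the group, so it is a Hermitian PSD matrix. The character is trivial only when every $y$ is zero. So $G_j$ has row average $M^{-|I(j)|}$, which is at most $1/M$ for $j\ne0$.

If $z\ne0$, completing the square gives
\[
G_j(z,x)=\kappa_j\,\psi\Big(\sum_i\frac{\alpha_i(j)x_i^2}z\Big)=\kappa_j\,\omega^{j\cdot y(z,x)}
\]
for some $y(z,x)\in\Gamma$, because the exponent is linear in $j$. For $I\subseteq[t]$, let $E_I$ be the indicator of the subgroup on which $z=0$ and $x_i=0$ for all $i\in I$. This is a PSD matrix with row average $M^{-1-2|I|}$. If $z=0$, then $G_j=M^{|I(j)|}E_{I(j)}$.

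Put $L_I=\sum_{j:I(j)=I}|\hat\varphi(j)|$, and define
\[
B=\sum_{j\in\Gamma}|\hat\varphi(j)|\,G_j+\sum_{I\subseteq[t]}\Big(\big\lceil L_IM^{|I|}\big\rceil-L_IM^{|I|}\Big)E_I.
\]
Then $B$ is PSD, and its row average exceeds $\hat\varphi(0)$ by an amount in $[0,(L+4)/M]$. If $z\ne0$, the hypothesis on signs gives $B(z,x)=\varphi(y(z,x))\in\{0,1\}$. If $z=0$, then $B=\sum_I\lceil L_IM^{|I|}\rceil E_I$, which is an integer in $[0,LM^t+4]$. Only these last entries contribute to the average of $B(B-1)$. By the triangle inequality in $L^2$, that average is at most
\[
\Big(\sum_I(L_IM^{|I|}+1)M^{-1/2-|I|}\Big)^2\le\frac{(L+4)^2}M.\qedhere
\]
\end{proof}

To obtain an interval of densities, we perturb the set of squares in a finite field without changing the signs of its Fourier coefficients. We use Spencer's theorem \cite{Spencer}: if $n\le T$ and $A$ is a $T\times n$ matrix with entries in $[-1,1]$, then some $x\in\{\pm1\}^n$ has
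\begin{equation}\label{spencer}
\|Ax\|_\infty=O\big(\sqrt{n\log(2T/n)}\big)=O\big((nT)^{1/4}\big).
\end{equation}

\begin{lemma}\label{interval}
There is an absolute constant $b>0$ with the following property. Let $T$ be a sufficiently large power of $9$, let $m\ge0$ satisfy $3^m\le T$, and let $\tau\in[\frac12,\frac12+b]$. Then there is a $(p,2T^8,O(T^{-1/2}))$-matrix with $p=1-3^{-m}\tau+O(T^{-1/2})$.
\end{lemma}

\begin{proof}
Take $M=T^{7/2}$. Then $\F$ has odd degree over $\F_T$, so $\kappa$ restricts on $\F_T^*$ to plus or minus the quadratic character. Let $\psi_T(y)=\omega^{\Tr y}$, where the trace is now that of $\F_T$. For $U\subseteq\F_T$, write $\widehat U(j)=\sum_{y\in U}\psi_T(jy)$. The squares and the nonsquares of $\F_T^*$ are each closed under negation. By the Gauss sum formula we can name them $U_+$ and $U_-$ so that
\[
\widehat U_\pm(j)=\tfrac12\big(\pm\kappa(j)\sqrt T-1\big)\qquad(j\in\F_T^*).
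\]

Let $\sigma=2\tau-1\le2b$. We first find a symmetric set $U'\subseteq U_-$ with
\begin{equation}\label{round}
\big|\widehat{U'}(j)-\sigma\widehat U_-(j)\big|\le\sqrt T/8\qquad\text{for all }j\in\F_T.
\end{equation}
We round one binary digit at a time, as in \cite{LSV}. Let $A$ have a row for each $j\in\F_T$ and a column for each pair $\{y,-y\}\subseteq U_-$, with entries $\operatorname{Re}\psi_T(jy)$. Start with the vector $v$ whose coordinates all equal one dyadic rational in $[\sigma-1/T,\sigma]\cap[0,1]$.

Suppose that the coordinates of $v$ are multiples of $2^{-l}$ in $[0,1]$ with sum at most $\sigma T$, where $l\ge1$. At most $2^l\sigma T$ of them are odd multiples. Apply \eqref{spencer} to the corresponding columns, and negate $x$ if necessary so that its sum is not positive. Adding $2^{-l}x$ to these coordinates gives a vector of the same kind for $l-1$. It changes each coordinate of $Av$ by $O(2^{-3l/4}\sigma^{1/4}\sqrt T)$.

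We end with a $0/1$ vector, and the total change is $O(\sigma^{1/4}\sqrt T)$. This gives \eqref{round} when $b$ is small and $T$ is large.

Let $U=U_+\cup U'$. By \eqref{round} at $j=0$, we have $|U|/T=\tau+O(T^{-1/2})$. For $j\ne0$,
\[
\kappa(j)\widehat U(j)\ge(1-\sigma)\sqrt T/2-1-\sqrt T/8>0.
\]

Now take $\Gamma=\F_3^m\times\F_T$, with the standard form on the first factor and the trace form on the second. Let $\varphi=1-\one_{\{0\}\times U}$. For $j=(j_1,j_2)\ne0$ we have $\hat\varphi(j)=-\widehat U(j_2)/|\Gamma|$. Since $|\Gamma|\le T^2\le M$, there is a linear injection $\iota:\Gamma\to\F_M$. Choose $\zeta\in\F^*$ with $\kappa(\zeta)=-1$, and put
\[
\alpha_1(j)=\zeta\iota(j),\qquad\alpha_2(j)=j_2.
\]
For $j\ne0$ we get $\kappa_j=-\kappa(j_2)$. Hence $\kappa_j\hat\varphi(j)>0$, both when $j_2=0$ and when $j_2\ne0$. As $L\le T$, Lemma \ref{gauss} gives the required matrix.
\end{proof}

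\begin{proposition}\label{alldensities}
There is an absolute constant $C\ge1$ such that, for all $p_0\in[0,1]$ and $0<\delta\le1/2$, there is a $(p,\delta^{-C},\delta)$-matrix with $p_0-\delta\le p\le p_0$.
\end{proposition}

\begin{proof}
If $p_0\le\delta$, take the zero matrix. Otherwise, write $p_0-\delta/2=p_1/k$, where $k$ is a positive integer and $\frac14\le p_1\le1-\delta/2$. The $k\times k$ identity is a $(1/k,1,0)$-matrix. By taking a tensor product with it, we see that it suffices to find a $(p,\delta^{-C},\delta)$-matrix with $|p-p_1|\le\delta/2$.

Fix an integer $r_0\ge\max\{2,1/(2b)\}$, and put $t_r=1-p_1^{1/r}$. This sequence decreases, and $t_{r_0}\le1/2$. Concavity of $x\mapsto1-p_1^x$ shows that $rt_r$ increases. So $t_r\le(1+2b)t_{r+1}$ for $r\ge r_0$, and $t_r\ge\delta/(2r)$. Since $x/2\le1-e^{-x}\le x$ on $[0,1]$, we also have $t_{20r_0}\le t_{r_0}/10$.

Choose $m\ge0$ with $t_{r_0}/3<3^{-m}/2\le t_{r_0}$, and let $r$ be the largest index with $t_r\ge3^{-m}/2$. Then
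\[
r_0\le r<20r_0,\qquad 3^mt_r\in[\tfrac12,\tfrac12+b],\qquad 3^m\le40r_0/\delta.
\]
Apply Lemma \ref{interval} with $\tau=3^mt_r$, and take the $r$-th tensor power. As $r=O(1)$, this is a $(p,(2T^8)^r,O(T^{-1/2}))$-matrix with $p=p_1+O(T^{-1/2})$. It remains to take for $T$ the first power of $9$ above a large constant times $\delta^{-2}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $c=1/C$. If $R$ exceeds a suitable constant, apply Proposition \ref{alldensities} with $p_0=1-\theta$ and $\delta=(R/4)^{-c}$. Then apply Lemma \ref{transfer} with $d=R/4\le a/4$. Since $R/s\le1/(aR)$, we get $D=O(a^{-1}R^{-c})$.

If $R$ is bounded, we need only $D=O(1/a)$. This is trivial for $a<16$. For $a\ge16$ it follows from Lemma \ref{transfer}, applied to the zero matrix with $d=\delta=1$.

The theorem now follows from \eqref{DD} and the expansion
\[
a^{1-\theta}(a+1)^\theta=a+\theta-\frac{\theta(1-\theta)}{2a}+O(a^{-2}).\tag*{\qed}
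\]

\section{Stability}

In this section we show that limits of extremal multigraphs give PSD kernels, and deduce Theorem \ref{half} (Stability). A bounded symmetric kernel $K$ on $[0,1]^2$ is PSD if $\langle v,Kv\rangle\ge0$ for all bounded $v$. Powers of kernels are taken pointwise.

Besides $h$, we use a version of it that is truncated from below:
\[
f(w)=\begin{cases}h(w)&\text{if }w\ge a,\\ \max\{h(w),\,2(w-a)\}&\text{if }w<a.\end{cases}
\]
Both functions are strictly increasing, and $h(w)\le f(w)\le w-a$ for integers $w\geq1$. So $\theta-D\le\rho_f\le\theta$. We claim that
\begin{equation}\label{quad}
f(f-1)\le32a\,(w-a-f)\qquad\text{and}\qquad h(h-1)\le32a\log(3a)\,(w-a-h).
\end{equation}
For $w\ge a$ this follows from \eqref{u3}. Let $w=a-k<a$. Then $f(f-1)\le4k(k+1)$, while \eqref{u2} gives $w-a-f=\min\{u(w),k\}\ge k(k+1)/(8a)$. This proves the first inequality, and the second when $h=f$. If $h<f$, then $w-a-h\ge|h|/2$, and the second inequality follows from $|h|\le(a+1)\log a$.

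Each $g\in\{f,h\}$ is at most $-1$ below $a$, vanishes at $a$, and is at least $1$ above $a$. Hence
\begin{equation}\label{bool}
\max\big\{|g-\one_{w>a}|,\ (g-\one_{w>a})^2\big\}\le g(g-1).
\end{equation}

\begin{lemma}\label{limit}
Let $g\in\{f,h\}$. Let $G_1,G_2,\dots$ be $(s,q)$-graphs with no zero multiplicity, whose orders tend to infinity and whose averages of $g(w(xy))$ tend to $\rho_g$. After passing to a subsequence, there is a symmetric measurable $W:[0,1]^2\to[q]$ with the following properties.
\begin{enumerate}[(i)]
\item For each $t$, the multigraph induced on $t$ random vertices of $G_i$ converges in distribution to $(W(x_j,x_k))_{j<k}$, where $x_1,\dots,x_t$ are independent and uniform.
\item $\sum_{j<k\le s}W(x_j,x_k)\le q$ almost everywhere, and $\int(W-a-g(W))\le D$.
\item The kernel $K=\rho_g-g(W)$ satisfies $K\one=0$. Both $K$ and $K^2$ are PSD, and $\int K^3\ge0$.
\end{enumerate}
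\end{lemma}

\begin{proof}
We use the limit theorem of Lov\'asz and Szegedy \cite{LS} for edge-coloured graphs. It gives a subsequence and symmetric measurable functions $W_1,\dots,W_q\ge0$ with sum $1$, such that the following holds. For every $\chi:\binom{[t]}2\to[q]$, the probability that $t$ random vertices induce $\chi$ tends to $\int\prod_{j<k}W_{\chi(jk)}(x_j,x_k)$.

Let $W(x,y)$ be the largest $l$ with $W_l(x,y)>0$. The integral above vanishes when $t=s$ and $\chi$ has sum greater than $q$. This gives the first part of (ii).

Let $v$ be a bounded probability density on $[0,1]$. Sample $n$ points from $v$ and use $W$ as the multiplicity. Almost surely this is an $(s,q)$-graph. Taking expectations and letting $n\to\infty$ gives $\langle v,g(W)v\rangle\le\rho_g$. In particular,
\[
\rho_g=\int\sum_lg(l)W_l\le\int g(W)\le\rho_g.
\]
As $g$ is strictly increasing, $W_l=\one_{W=l}$ almost everywhere, which proves (i). Since $\int W\le a+\theta$ and $\rho_g\ge\theta-D$, the rest of (ii) follows.

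We have shown that $\langle v,Kv\rangle\ge0$ for bounded $v\ge0$, with equality at $v=\one$. Substitute $\one+\xi v$, where $v$ is any bounded function and $\xi$ is small and of either sign. This gives $K\one=0$ and $\langle v,Kv\rangle\ge0$.

Write $K=\sum_i\lambda_ie_i\otimes e_i$ in $L^2$, with $\lambda_i>0$. The eigenfunctions $e_i$ are bounded, because $K$ is. Therefore
\[
\langle v,K^2v\rangle=\sum_i\lambda_i\langle e_iv,K(e_iv)\rangle\ge0\qquad\text{and}\qquad\int K^3=\sum_i\lambda_i\langle e_i,K^2e_i\rangle\ge0.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{half} (Stability).}
Suppose that the conclusion fails for $(s,q)$. Then there is a sequence as in Lemma \ref{limit}, with $g=h$, no member of which is $(a,\theta,\epsilon)$-quasirandom. Write $\rho=\rho_h$, and let $\beta=\int h(W)(h(W)-1)$. By \eqref{quad}, $\beta\le32a\log(3a)D$.

We have $R\ge a^{\epsilon/2}$. So Theorem \ref{main} and \eqref{DD} show that both $aD$ and $\beta$ are as small as we wish once $a_0(\epsilon)$ is large. By \eqref{u4}, $\int\dist(W,\{a,a+1\})\le9aD$. Hence condition (i) of quasirandomness holds for all late members of the sequence.

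For condition (ii) we use the identity
\[
K^2=\rho(1-\rho)-(1-2\rho)K+h(W)(h(W)-1).
\]
Let $U\subseteq[0,1]$ be measurable and let $v=\one_U-|U|$. Then $|v|\le1$ and $\int v=0$, so
\[
0\le\langle v,K^2v\rangle\le-(1-2\rho)\langle v,Kv\rangle+\beta.
\]
Since $1-2\rho\ge2\epsilon$ and $K\one=0$, we get $0\le\langle\one_U,K\one_U\rangle\le\beta/(2\epsilon)$. By the Cauchy--Schwarz inequality for the form $K$, the cut norm of $K$ is at most $\beta/(2\epsilon)$.

Now $\one_{W>a}-\theta=(\one_{W>a}-h(W))-K-D$. By \eqref{bool}, its cut norm is at most $\beta+\beta/(2\epsilon)+D<\epsilon/2$. The graphs formed by the pairs of multiplicity greater than $a$ converge to the graphon $\one_{W>a}$ in subgraph densities, and hence in cut distance \cite{BCLSV}. So condition (ii) also holds for all late members of the sequence, a contradiction. \qed

\section{Extremal Result for $\theta<1/2$}

It remains to prove Theorem \ref{half} (Extremal). For (b) we need Lemma \ref{gauss} with $t=1$. We arrange the signs using Weil's bound, in the way Graham and Spencer \cite{GS} used it for Paley tournaments. The form we need is this \cite[Chapter 5]{LN}. Given distinct $b_1,\dots,b_k\in\F$ and signs $e_1,\dots,e_k$, the number of $y\in\F$ with $y+b_i\ne0$ and $\kappa(y+b_i)=e_i$ for all $i$ is $2^{-k}M^2+O(kM)$.

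\medskip\noindent{\bf Proof of Theorem \ref{half} (Extremal)(b).}
Constants in this proof depend on $\theta_0$. By Theorem \ref{main} we may assume that $R$ is large. Let $3^m$ be the denominator of $\theta_0$. Choose an even function $\varphi:\F_3^m\to\{0,1\}$ with mean $1-\theta_0$. Put $e(j)=1$ if $\hat\varphi(j)\ge0$, and $e(j)=-1$ otherwise.

For every large $M$ there is a linear injection $\alpha:\F_3^m\to\F$ with $\kappa(\alpha(j))=e(j)$ for all $j\ne0$. Indeed, suppose $\alpha$ has been defined on a subspace $\Gamma'$, and let $j_0\notin\Gamma'$. Weil's bound gives $y$ such that $y+\alpha(j)\ne0$ and $\kappa(y+\alpha(j))=e(j_0+j)$ for all $j\in\Gamma'$. Set $\alpha(j_0)=y$. The conditions on the coset $-j_0+\Gamma'$ then hold as well, because $e$ and $\kappa$ are even.

Lemma \ref{gauss} now gives a $(p,O(M),O(1/M))$-matrix with $0\le p-(1-\theta_0)=O(1/M)$. We must lower its mean slightly. By Marcus, Spielman and Srivastava \cite{MSS}, for every $N=10\cdot2^i$ there is a $5$-regular graph on $N$ vertices with second eigenvalue at most $4$. If $A$ is its adjacency matrix, then $J-A+4I$ is a $(1-1/N,5,20/N)$-matrix.

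Take $M=\Theta(R)$, with a small enough constant. Then take $N=\Theta(M)$, with a constant small enough that $p(1-1/N)\le1-\theta_0-1/R$. The tensor product of the two matrices satisfies the hypotheses of Lemma \ref{transfer}, with $d=O(R)$, $d\le a/4$ and $\delta=O(1/R)$. Hence $D=O(R/s+1/(aR))=O(1/(aR))$, and \eqref{DD} finishes the proof. \qed

\medskip
Part (a) rests on the fact that a PSD matrix has nonnegative third moment, while a centred indicator of density below $1/2$, taken with a minus sign, has negative third moment. This is an inequality of Krein type. For simple graphs, such inequalities underlie the dense Alon--Boppana bounds of Balla \cite{Balla}, Ihringer \cite{Ihringer}, and R\"aty, Sudakov and Tomon \cite{RST}. The corresponding sharp bound on positive discrepancy is due to Janzer, Tomon and Yip \cite{JTY}. We need a weighted version, which we obtain by hyperplane rounding \cite{GW}.

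\begin{lemma}\label{rounding}
Let $N$ be a real symmetric $s\times s$ matrix with zero diagonal such that $N+bI$ is PSD, where $b>0$. Then $N=N_1+N_2$, where $N_1$ is PSD and
\[
\tr N_1+\frac{\|N_2\|_F^2}b\le7\max_{y\in\{\pm1\}^s}(-y^TNy).
\]
\end{lemma}

\begin{proof}
Note that $|N_{ij}|\le b$. Let $N_1$ be the part of the spectral decomposition of $N$ with eigenvalues greater than $b$. Let $\Phi$ denote the left side of the inequality. Form $Y$ from $N$ by replacing each eigenvalue $\nu$ with $\min\{\nu/b,1\}\in[-1,1]$. Then $\tr(NY)=\Phi\ge b\|Y\|_F^2$.

The matrix $X=I-\frac12(Y-\operatorname{diag}Y)$ is PSD with unit diagonal. Let $y$ be the vector of signs of a centred Gaussian vector with covariance $X$, so that $\E y_iy_j=\frac2\pi\arcsin X_{ij}$. Since $|\arcsin x-x|\le x^2$ on $[-1,1]$,
\[
\E(-y^TNy)\ge\frac2\pi\Big(\frac12\tr(NY)-\frac b4\|Y\|_F^2\Big)\ge\frac\Phi{2\pi}.\qedhere
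\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{half} (Extremal)(a).}
By \eqref{DD}, it suffices to show that $D=\Omega_\epsilon(a^{-2})$ and $D=\Omega_\epsilon((as)^{-1/2})$. We may assume $D\le\epsilon/2$. Then $\rho=\rho_f$ lies in $[\epsilon/2,\frac12-\epsilon]$, and
\[
\gamma:=\rho(1-\rho)(1-2\rho)\ge\epsilon^2/2.
\]
Apply Lemma \ref{limit} to an optimal sequence for $g=f$, and abbreviate $f(W)$ to $f$. Then $f\ge-2(a-1)$, so $K\le2a$. Also $\int f=\rho$, and \eqref{quad} gives $\int f(f-1)\le32aD$.

\smallskip\noindent\emph{The first bound.} Expanding $K=\rho-f$ gives
\begin{equation}\label{cube}
K^3=\rho^3-(3\rho^2-3\rho+1)f+f(f-1)(3\rho-1-f).
\end{equation}
Here $f(f-1)\ge0$ and $3\rho-1-f\le2a$. Integrating, we get $0\le-\gamma+64a^2D$. So $D\ge\gamma/(64a^2)$.

\smallskip\noindent\emph{The second bound.} We may assume that $s$ is large in terms of $\epsilon$, since otherwise $a\le s$ is bounded and the first bound suffices. Choose $x_1,\dots,x_s$ independently and uniformly. Let $N_{ij}=K(x_i,x_j)$ for $i\ne j$, and $N_{ii}=0$.

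We first check that $N+2aI$ is almost surely PSD. Let $K_r$ be obtained by averaging $K$ over dyadic squares of side $2^{-r}$. The matrix $(K_r(x_i,x_j))_{i,j}$ is PSD, and its diagonal entries are at most $2a$. Since $K_r\to K$ almost everywhere, the claim follows.

By Lemma \ref{limit}(ii) and $f(w)\le w-a$, we have $\one^TN\one\ge-Ds^2$ almost surely. Integrate out the points $x_i$ with $i\notin U$, using $K\one=0$. This shows that almost surely $\one_U^TN\one_U\ge-Ds^2$ for every $U\subseteq[s]$. For $y=\one_U-\one_{U^c}$ we then have
\[
-y^TNy=\one^TN\one-2\cdot\one_U^TN\one_U-2\cdot\one_{U^c}^TN\one_{U^c}\le\one^TN\one+4Ds^2.
\]
As $\E\,\one^TN\one=0$, Lemma \ref{rounding} with $b=2a$ gives $N=N_1+N_2$, where $N_1$ is PSD and
\[
\E\tr N_1\le28Ds^2,\qquad\E\|N_2\|_F^2\le56aDs^2.
\]

We compare $N_1$ with a two-valued matrix $Q$. Let $Q_{ij}=\rho-1$ if $i\ne j$ and $W(x_i,x_j)>a$, and let $Q_{ij}=\rho$ otherwise. Put $\delta=176aD+2/s$. By \eqref{bool}, $\E\|N-Q\|_F^2\le32aDs^2+s$, and so
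\[
\E\|N_1-Q\|_F^2\le\delta s^2.
\]
Again by \eqref{bool}, the event $W>a$ has probability within $32aD$ of $\rho$. Using \eqref{cube} with $\one_{W>a}$ in place of $f$, we get
\[
\E\sum_{i,j}Q_{ij}^3\le(-\gamma+\delta)s^2.
\]

Let $d=224Ds/\gamma$, and let $V_0=\{i:(N_1)_{ii}\le d\}$. The expected size of $[s]\setminus V_0$ is at most $\gamma s/8$. So restricting the last sum to $V_0\times V_0$ changes its expectation by at most $\gamma s^2/4$. On $V_0\times V_0$ the entries of $N_1$ have absolute value at most $d$. With $e_{ij}=(N_1)_{ij}-Q_{ij}$, we therefore have
\[
(N_1)_{ij}^3-Q_{ij}^3=3Q_{ij}^2e_{ij}+e_{ij}^2\big(2Q_{ij}+(N_1)_{ij}\big)\le3|e_{ij}|+(d+2)e_{ij}^2
\]
for $i,j\in V_0$. By the Schur product theorem, $\sum_{i,j\in V_0}(N_1)_{ij}^3\ge0$. Taking expectations and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{last}
\tfrac34\gamma\le3\sqrt\delta+(d+3)\delta.
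\end{equation}

Suppose that $D\le\xi(as)^{-1/2}$ with $\xi\le1$. As $s\ge a$, we have $\delta\le176\xi+2/s$ and $d\delta=O_\epsilon(asD^2+D)=O_\epsilon(\xi)$. Since $s$ is large, this contradicts \eqref{last} when $\xi$ is small in terms of $\epsilon$. \qed

\end{document}
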